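# A short proof that equivariant de Rham cohomology is a relative differential Ext

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a Lie group, not necessarily compact or finite dimensional, let $C\mathfrak g$ be the cone on its Lie algebra, and let $X$ be a $G$-manifold. Huebschmann identified the de Rham complex of the simplicial Borel construction of $X$ with the cosimplicial complex that defines a relative differential Ext of $(G,C\mathfrak g)$-modules. We give a short, self-contained proof. The de Rham functor carries the comonad $G\times(\,\cdot\,)$ to the monad that defines this Ext, and passing to invariants deletes one factor $G$.

*Mathematics Subject Classification:* 18G25, 55N91, 58A12.

## Introduction

The purpose of this note is to simplify the proof of the main result of [7], Theorem 2.7.1 of that paper. Let $G$ be a Lie group with Lie algebra $\mathfrak g$, and let $X$ be a left $G$-manifold. The group action, the contractions and the Lie derivatives make the de Rham complex $\mathcal A(X)$ a $(G,C\mathfrak g)$-module. The forgetful functor from these modules to the category $\mathcal C$ of complexes has the right adjoint $\mathcal A(G,\,\cdot\,)$. Hence there is a monad $\mathcal T$, with dual standard construction $\mathbf T$. The theorem says that the invariants of $\mathbf T(\mathcal A(X))$ are canonically isomorphic, as a cosimplicial complex, to the de Rham complex of the simplicial Borel construction $\mathcal N(G,X)$ of Bott, Shulman and Stasheff [2], [3]. In particular,
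$$\mathrm H_G(X)\cong \mathrm{Ext}_{((G,C\mathfrak g);\mathcal C)}(\mathbb R,\mathcal A(X)).$$

The proof in [7], the only one we know of, identifies $\mathbf T(V)$ with the $V$-valued de Rham complex of $EG$ under the *diagonal* action, and then descends to $EG\times_GX$. It uses Chevalley–Eilenberg complexes, explicit formulas for the diagonal action, a characterization of basic forms, an untwisting isomorphism, and conversions among three models of $EG$; see (1.5)–(1.7) and (2.5) there.

None of this is needed if $G$ acts on *one* factor throughout. For each $G$-manifold $Z$ we have $\mathcal T\mathcal A(Z)\cong\mathcal A(G\times Z)$. The unit of the monad must be pull-back along the action map, because both restrict to the identity on $\{e\}\times Z$. The invariants in $\mathcal A(G\times Z)$ are the forms pulled back from $Z$. These three observations prove the theorem. The uniqueness principle behind the second, Lemma 2.1.2, also shows without computation that the adjunction respects the differentials.

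The ingredients have a history. The theorem, the adjunction and formula (2.1.4) come from [7]; we prove what we need of them and use no result of that paper. The modules are the $G^*$-modules of Guillemin and Sternberg [4], which go back to H. Cartan. Lemma 2.1.2 is the usual argument for coinduced modules. Deleting the first variable of a coinduced resolution is the classical way to obtain nonhomogeneous group cochains, cf. [6] and [8, §2]. For an affine algebraic group, the modules in question are comodules over the algebraic de Rham Hopf algebra, see [5, Proposition 1.3.8] and cf. [1, §7], and the theorem becomes a statement about the cobar construction, cf. [7, (2.11)]. Our contribution is the direct comparison of the two standard constructions in the smooth category.

Section 1 fixes the definitions, and Section 2 contains the proof. The ground field is $\mathbb R$, differentials raise degree by one, and $e$ is the neutral element of $G$.

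## 1. De Rham complexes and $(G,C\mathfrak g)$-modules

**1.1. Calculus.** The paper [7] allows infinite dimensional groups and leaves the underlying calculus implicit. We use that of Kriegl and Michor [9], which includes finite dimensional, Banach and Fréchet manifolds; see also Remark 2.4.2. A *space* is a convenient vector space, for example a complete locally convex space. Products and closed subspaces of spaces are spaces. Linear and multilinear maps are understood to be smooth or, equivalently, bounded. Beyond the elementary rules of calculus, we use one result [9, 3.12 and §27]:

**(1.1.1) Exponential law.** *For a manifold $M$ and a space $E$, the smooth maps $M\to E$ form a space $C^\infty(M,E)$. For every manifold $P$, the smooth maps $P\to C^\infty(M,E)$ correspond bijectively, in the obvious way, to the smooth maps $P\times M\to E$.*

In particular, evaluation is smooth. The operators on function spaces that occur below are given by formulas built from evaluations, derivatives and smooth maps, so they are smooth by (1.1.1).

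**1.2. Forms with values in a complex.** Let $\mathcal C$ be the category of $\mathbb Z$-graded complexes of spaces. Write $\mathrm T^pM$ for the $p$-fold Whitney sum of the tangent bundle of $M$, with $\mathrm T^0M=M$. The $E$-valued $p$-forms constitute the closed subspace $\mathcal A^p(M,E)\subset C^\infty(\mathrm T^pM,E)$ of fiberwise multilinear alternating maps. On constant vector fields in a chart, the exterior derivative is
$$(d_M\omega)(\xi_0,\dots,\xi_p)=\sum_j(-1)^j\,\xi_j\big(\omega(\xi_0,\dots,\widehat{\xi_j},\dots,\xi_p)\big),\tag{1.2.1}$$
cf. [9, §33]. For a complex $W$, put
$$\mathcal A(M,W)^n=\prod_{p\ge0}\mathcal A^p(M,W^{n-p}),\qquad d=d_M+(-1)^pd_W\ \text{ on $p$-forms}.$$
The product is finite when $W$ is bounded below or $M$ is finite dimensional. The complex $\mathcal A(M,W)$ is contravariant in $M$ and covariant in $W$. We write $\mathcal A(M)=\mathcal A(M,\mathbb R)$.

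**Proposition 1.2.2.** *For manifolds $M$ and $Z$, the formula*
$$(\kappa\omega)(\xi_1,\dots,\xi_p)(\zeta_1,\dots,\zeta_q)=\omega\big((\xi_1,0),\dots,(\xi_p,0),(0,\zeta_1),\dots,(0,\zeta_q)\big)$$
*defines an isomorphism of complexes $\kappa\colon\mathcal A(M\times Z)\to\mathcal A(M,\mathcal A(Z))$. It is natural in $M$ and $Z$ and commutes with contraction by vector fields on $M$.*

*Proof.* An $n$-form on $M\times Z$ amounts to its components of type $(p,q)$, where $p+q=n$. These are arbitrary smooth functions on $\mathrm T^pM\times\mathrm T^qZ$ that are multilinear and alternating in each of the two groups of vectors. By (1.1.1), they are exactly the elements of $\mathcal A^p(M,\mathcal A^q(Z))$. The same holds for smooth families of forms, so $\kappa$ and $\kappa^{-1}$ are smooth.

Evaluate (1.2.1) in a product chart on $p$ vectors tangent to $M$, followed by vectors tangent to $Z$. The first $p$ summands give $d_M$, and the others give $(-1)^pd_Z$. Thus $\kappa$ is a chain map. The remaining assertions are immediate from the formula. ∎

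**1.3. The modules.** A *$(G,C\mathfrak g)$-module*, or simply a *module*, is a complex $V$ with a smooth right $G$-action by chain maps and a bilinear operation $(Y,v)\mapsto i_Yv$ of degree $-1$, where $Y\in\mathfrak g$, such that
$$i_Yi_Y=0,\qquad (i_Yv)g=i_{\mathrm{Ad}_{g^{-1}}Y}(vg),\qquad d\,i_Y+i_Yd=\lambda_Y.\tag{1.3.1}$$
Here $\lambda_Yv$ is the derivative of $g\mapsto vg$ at $e$ in the direction $Y$. Morphisms are chain maps that commute with $G$ and with every $i_Y$.

This is the category of [7, (1.4)] in terms of operators. The cone $C\mathfrak g=s\mathfrak g\rtimes\mathfrak g$ acts on the right by $v\cdot Y=\lambda_Yv$ and $v\cdot sY=(-1)^{|v|}i_Yv$, and its remaining relations follow by differentiating the $G$-action and the second identity in (1.3.1). The *invariants* of $V$ form the subcomplex
$$V^{(G,C\mathfrak g)}=\{v\mid vg=v\text{ and } i_Yv=0\text{ for all }g\in G,\ Y\in\mathfrak g\}.$$

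Let $Z$ be a left $G$-manifold and $W$ a complex. Then $\mathcal A(Z,W)$ is a module: $\omega g$ is the pull-back of $\omega$ along $z\mapsto gz$, and $i_Y$ inserts the fundamental vector field of $Y$ into the first argument. The identities (1.3.1) are the usual rules of the Cartan calculus.

The third identity needs no exponential map. Choose a curve $c$ with $c(0)=e$ and $c'(0)=Y$, put $F(t,z)=c(t)z$, and write $F^*\omega=\omega\,c(t)+dt\wedge\beta_t$, so that $\beta_0=i_Y\omega$. At $t=0$, the coefficients of $dt$ in $dF^*\omega=F^*d\omega$ give $\lambda_Y\omega-d\,i_Y\omega=i_Yd\omega$.

Equivariant maps in the variable $Z$, and chain maps in the variable $W$, induce morphisms of modules.

## 2. The monad and the Borel construction

**2.1. The adjunction.** Let $G$ act on itself by left translation. For a complex $W$, let $\mathcal GW$ be the module $\mathcal A(G,W)$. Let
$$\varepsilon\colon\mathcal GW\longrightarrow W$$
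be restriction to $\{e\}$. This chain map evaluates the $0$-form component at $e$.

We write $Yg$ and $gY$ for the right and left translates of $Y\in\mathfrak g$. The fundamental vector field of $Y$ on $G$ is $g\mapsto Yg$, and these fields trivialize $\mathrm TG$. By the definitions, every $\omega\in\mathcal GW$ satisfies
$$\omega(Y_1g,\dots,Y_pg)=\varepsilon\big((i_{Y_p}\cdots i_{Y_1}\omega)g\big)\qquad(p\ge0).\tag{2.1.1}$$
This formula proves the following.

**Lemma 2.1.2.** *A graded subspace of $\mathcal GW$ that is stable under $G$ and all $i_Y$, and is annihilated by $\varepsilon$, is zero.* ∎

**Proposition 2.1.3.** *For every module $V$ and every chain map $\varphi\colon V\to W$, there is exactly one morphism of modules $\Phi\colon V\to\mathcal GW$ with $\varepsilon\Phi=\varphi$. Thus $\mathcal G$ is right adjoint to the forgetful functor $\square$, with counit $\varepsilon$.*

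*Proof.* For uniqueness, apply the lemma to the image of the difference of two solutions. For existence, put
$$\Phi(v)(Y_1g,\dots,Y_pg)=\varphi\big((i_{Y_p}\cdots i_{Y_1}v)g\big).\tag{2.1.4}$$
The right-hand side is smooth in all variables, and multilinear and alternating in the $Y_j$. So $\Phi$ is a linear map of degree zero, and visibly $\varepsilon\Phi=\varphi$ and $\Phi i_Y=i_Y\Phi$. Since $gY=(\mathrm{Ad}_gY)g$, the second identity in (1.3.1) turns (2.1.4) into
$$\Phi(v)(gY_1,\dots,gY_p)=\varphi\big(i_{Y_p}\cdots i_{Y_1}(vg)\big).$$
In this form, $\Phi$ visibly commutes with $G$. It therefore commutes with every $\lambda_Y$.

It remains to show that $\theta=d\Phi-\Phi d$ vanishes. This map commutes with $G$, and
$$i_Y\theta+\theta i_Y=\lambda_Y\Phi-\Phi\lambda_Y=0,\qquad \varepsilon\theta=d\varphi-\varphi d=0.$$
By the lemma, the image of $\theta$ is zero. ∎

**2.2. The differential Ext.** The adjunction defines the monad $\mathcal T=\mathcal G\square$ on the category of modules [10, Ch. VI]. Its unit $\eta\colon V\to\mathcal TV$ is the unique morphism with $\varepsilon\eta=\mathrm{Id}$, and its multiplication is $\mu=\mathcal G(\varepsilon)\colon\mathcal T^2V\to\mathcal TV$. The *dual standard construction* $\mathbf T(V)$ is the cosimplicial module with $\mathcal T^{n+1}V$ in degree $n$ and with cofaces and codegeneracies
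$$\mathcal T^j\eta\,\mathcal T^{n-j}\colon\mathcal T^nV\to\mathcal T^{n+1}V\quad(n\ge1),\qquad \mathcal T^j\mu\,\mathcal T^{n-j}\colon\mathcal T^{n+2}V\to\mathcal T^{n+1}V\quad(n\ge0),$$
where $0\le j\le n$.

Write $|\cdot|$ for the normalized total complex of a cosimplicial complex. By definition [7, (2.4)], $\mathrm{Ext}_{((G,C\mathfrak g);\mathcal C)}(\mathbb R,V)$ is the homology of $|\mathbf T(V)|^{(G,C\mathfrak g)}$.

**2.3. The monad on de Rham complexes.** For a left $G$-manifold $Z$, let $LZ=G\times Z$, with $G$ acting by left translation on the first factor *only*. The functor $L$ is a comonad, with the equivariant structure maps
$$a_Z\colon LZ\to Z,\quad (g,z)\mapsto gz,\qquad\qquad b_Z\colon LZ\to L^2Z,\quad(g,z)\mapsto(g,e,z).$$
Let $\pi\colon LZ\to Z$ be the projection. By Proposition 1.2.2,
$$\kappa\colon\mathcal A(LZ)\longrightarrow\mathcal T\mathcal A(Z)$$
is an isomorphism of modules, natural in $Z$.

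**Proposition 2.3.1.** *Identify $\mathcal T\mathcal A(Z)$ with $\mathcal A(LZ)$ by $\kappa$, and $\mathcal T^2\mathcal A(Z)$ with $\mathcal A(L^2Z)$ by $\mathcal T(\kappa)\kappa$. Then:*

(i) $\eta=a_Z^*$;

(ii) $\mu=b_Z^*$;

(iii) *$\pi^*$ is an isomorphism of $\mathcal A(Z)$ onto $\mathcal A(LZ)^{(G,C\mathfrak g)}$.*

*Proof.* Let $\iota\colon Z\to LZ$ be the map $z\mapsto(e,z)$. Under $\kappa$, the counit $\varepsilon$ becomes $\iota^*$.

(i) Since $a_Z$ is equivariant, $a_Z^*$ is a morphism of modules. Moreover $\iota^*a_Z^*=\mathrm{Id}$. These two properties characterize $\eta$.

(ii) The naturality of $\kappa$ gives $\mu=\mathcal G(\iota^*)=(\mathrm{Id}_G\times\iota)^*=b_Z^*$.

(iii) An element of $\mathcal A(G,\mathcal A(Z))$ is annihilated by all $i_Y$ precisely when it is a $0$-form on $G$. A $0$-form on $G$ is invariant under left translation precisely when it is constant. Under $\kappa$, the inclusion of the constants becomes $\pi^*$, which has the left inverse $\iota^*$. ∎

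**2.4. Equivariant de Rham cohomology.** The *nonhomogeneous Borel construction* $\mathcal N(G,X)$ of a left $G$-manifold $X$ is the simplicial manifold with $G^n\times X$ in degree $n$ and
$$\partial_j(g_1,\dots,g_n,x)=\begin{cases}(g_2,\dots,g_n,x),&j=0,\\ (g_1,\dots,g_jg_{j+1},\dots,g_n,x),&0<j<n,\\ (g_1,\dots,g_{n-1},g_nx),&j=n,\end{cases}$$
$$s_j(g_1,\dots,g_n,x)=(g_1,\dots,g_j,e,g_{j+1},\dots,g_n,x),\qquad 0\le j\le n.$$
In [7, (2.5)] the degree $n$ part is written $G^{n+1}\times_GX$, and $[x_0,\dots,x_n;x]\mapsto(x_0,\dots,x_{n-1},x_nx)$ identifies the two descriptions. The *equivariant de Rham cohomology* $\mathrm H_G(X)$ is the homology of $|\mathcal A(\mathcal N(G,X))|$.

**Theorem 2.4.1** (Huebschmann). *Let $G$ be a Lie group, not necessarily compact, connected or finite dimensional, and let $X$ be a left $G$-manifold. There is a canonical isomorphism of cosimplicial complexes*
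$$\mathcal A(\mathcal N(G,X))\;\cong\;\mathbf T(\mathcal A(X))^{(G,C\mathfrak g)},$$
*natural in $X$. Consequently, there is a canonical isomorphism*
$$\mathrm H_G(X)\;\cong\;\mathrm{Ext}_{((G,C\mathfrak g);\mathcal C)}(\mathbb R,\mathcal A(X)).$$

*Proof.* Iterating $\kappa$ identifies the module $\mathcal T^{n+1}\mathcal A(X)$ with $\mathcal A(L^{n+1}X)=\mathcal A(G^{n+1}\times X)$. Put $Z=L^{n-j}X$. By Proposition 2.3.1 (i), (ii) and the naturality of $\kappa$, $\eta$ and $\mu$, the $j$-th coface becomes pull-back along $L^ja_Z$, and the $j$-th codegeneracy becomes pull-back along $L^jb_Z$.

Consider a point $(g_0,\dots,g_n,x)$. The map $L^ja_Z$ multiplies $g_j$ into the next entry, and $L^jb_Z$ inserts $e$ after $g_j$. The projection $\pi$ deletes the first entry. Hence
$$\pi\circ L^ja_Z=\partial_j\circ\pi,\qquad \pi\circ L^jb_Z=s_j\circ\pi,$$
so $\pi^*\colon\mathcal A(\mathcal N(G,X))\to\mathbf T(\mathcal A(X))$ is a cosimplicial map. By Proposition 2.3.1 (iii), applied to $L^nX$, it is in each degree $n$ an isomorphism onto the invariants. It involves no choices and is natural in $X$.

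Normalization takes the common kernel of the codegeneracies, and totalization takes direct sums, which here are finite in each degree. Both operations commute with passage to invariants. Applying $|\cdot|$ and taking homology gives the second assertion. ∎

**Remark 2.4.2.** In cosimplicial degree one, the theorem identifies $\mathcal A(G\times X)$ with $\mathcal A(G,\mathcal A(X))$. An exponential law is therefore part of its content, and it is assumed in [7, (1.6.1)]. The argument above uses no other analytic input. In particular, for finite dimensional $G$ and $X$, it applies unchanged to complete locally convex spaces and continuous linear maps, with the usual topology on $C^\infty(M,E)$. For finite dimensional $M$, (1.1.1) is classical in that setting, which is the one indicated in [8] following [6].
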